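\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\grad}{grad}
\def\pa{\partial}
\def\la{\lambda}
\def\bla{\bar\lambda}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\bw{\mathbf w}
\def\C{\mathbb C}

\begin{document}

\title[Hamiltonian structures with colliding velocities]{Hamiltonian structures of 2D Toda reductions and of semi-Hamiltonian systems with colliding velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Hamiltonian structures of Ferapontov type near points where characteristic velocities collide and Riemann invariants cease to exist. Every analytic semi-Hamiltonian hierarchy with smooth spectrum has such structures, with a nondegenerate metric and a convergent tail, and we describe all their metrics. The hypothesis holds at every point of every finite-dimensional reduction of the dispersionless 2D Toda hierarchy, for which we give the operators explicitly. Examples show that it cannot be omitted.
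\end{abstract}
\maketitle

\section{Introduction}

Ferapontov \cite{F} conjectured that every semi-Hamiltonian system of hydrodynamic type \cite{T} is Hamiltonian with respect to a possibly nonlocal operator. To construct the operator one must write the curvature of a certain metric as a quadratic expression in the symmetries of the system. Gibbons, Lorenzoni and Raimondo did this for the reductions of the Benney chain \cite{GT,GLR}. Carlet, Lorenzoni and Raimondo \cite{CLR} did it for the reductions of the dispersionless 2D Toda hierarchy. Both constructions use a Lax function with simple critical points. They say nothing where two velocities meet, as happens when a system passes from hyperbolic to elliptic type.

Recent work deals with non-diagonalizable systems through F-manifolds \cite{HM,LPR}. For a constant Jordan type, Lorenzoni, Perletti and van Gemst \cite{LPG} showed that the metric need not exist, and constructed it for systems of Darboux--Tsarev type. Arsie and Lorenzoni \cite{AL} allowed the Jordan type to vary, and proved for cyclic systems that being Hamiltonian implies being integrable. We know of no general result in the opposite direction at a collision of velocities.

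In this paper we prove such a result. An analytic semi-Hamiltonian hierarchy is Hamiltonian near every point over which its spectrum is smooth (Theorem \ref{main}). No Lax function and no Egorov property are assumed, and any number of velocities may collide. For a single system it suffices to check a first order condition at the multiple eigenvalues (Theorem \ref{single}). This condition is void for distinct velocities, so the analytic case of Ferapontov's conjecture is included.

Section 2 introduces the systems and the spectrum. In Section 3 we show that all reductions of the 2D Toda hierarchy satisfy the condition, without assuming that they are diagonal. Section 4 contains the main theorem and the extension of the operators of \cite{CLR} through collisions. Purely nonlocal structures are treated in Section 5, and examples and counterexamples in Section 6.

The proof looks for an operator intertwining the linear system for the symmetries with its adjoint, an idea related to Zakharov's differential reduction \cite{Z}. We obtain this operator from the structure theorem of Sato, Kawai and Kashiwara \cite{SKK}, using microdifferential modules much as they are used for Gauss--Manin systems \cite{P}.

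\section{Semi-Hamiltonian systems with colliding velocities}

All objects are holomorphic unless stated otherwise. All statements are local near a point $o$ of an $N$-dimensional manifold $M$.

Consider first a diagonal system $\pa_t\la_i=v^i\pa_x\la_i$ with distinct velocities. Put $\pa_i=\pa/\pa\la_i$ and $a_{ij}=\pa_jv^i/(v^j-v^i)$. The system is semi-Hamiltonian if
\begin{equation}\label{sh}
\pa_ka_{ij}=a_{ij}a_{jk}+a_{ik}a_{kj}-a_{ij}a_{ik}\qquad(i,j,k\text{ distinct}).
\end{equation}
The equations for symmetries and for diagonal metrics,
\begin{equation}\label{ts}
\pa_jw^i=a_{ij}(w^j-w^i),\qquad \pa_j\log\sqrt{g_{ii}}=a_{ij}\qquad(i\ne j),
\end{equation}
are then compatible \cite{T}.

To allow collisions we use the framework of \cite{LPR}. A \emph{semi-Hamiltonian F-manifold} consists of a commutative associative product $\circ$ on $TM$, its unit $e$, and a connection $\nabla$, subject to the following requirement. On a dense open set $M^\circ$ there are local coordinates $\la_i$ in which $\pa_i\circ\pa_j=\delta_{ij}\pa_i$ and the nonzero Christoffel symbols are
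\begin{equation}\label{chr}
\Gamma^i_{ij}=\Gamma^i_{ji}=-\Gamma^i_{jj}=a_{ij}\quad(j\ne i),\qquad \Gamma^i_{ii}=-\sum_{j\ne i}a_{ij},
\end{equation}
for some functions $a_{ij}$ satisfying \eqref{sh}. The point $o$ need not lie in $M^\circ$.

A \emph{symmetry} is a vector field $w$ such that
\[
\cD_Xw:=\nabla_Xw-X\circ\nabla_ew=0\quad\text{for all }X.
\]
On $M^\circ$ this is the first system in \eqref{ts}. The \emph{hierarchy} consists of the flows $u_t=Wu_x$, where $W=w\,\circ$ and $w$ is a symmetry.

A metric $g$ is \emph{admissible} if it is holomorphic and nondegenerate on a full neighbourhood of $o$, and on $M^\circ$ it is diagonal and satisfies \eqref{ts}. By continuity, each $W$ is then $g$-symmetric and satisfies the Codazzi equation $d_{\tilde\nabla}W=0$, where $\tilde\nabla$ is the Levi-Civita connection.

A \emph{Ferapontov structure} is an admissible metric together with symmetries $w_\alpha$ and signs $\epsilon_\alpha$, such that $\sum_\alpha\sup|w_\alpha|<\infty$ and the Gauss equation holds:
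\begin{equation}\label{gauss}
R(X,Y)Z=\sum_\alpha\epsilon_\alpha\big(g(W_\alpha Y,Z)W_\alpha X-g(W_\alpha X,Z)W_\alpha Y\big).
\end{equation}
The sum may be replaced by an integral over a compact contour. These are Ferapontov's conditions for
\begin{equation}\label{Pi}
\Pi^{ij}=g^{ij}\pa_x-g^{il}\tilde\Gamma^j_{lk}u^k_x+\sum_\alpha\epsilon_\alpha(W_\alpha u_x)^i\,\pa_x^{-1}\,(W_\alpha u_x)^j
\end{equation}
to be a Hamiltonian operator. As in \cite{F,GLR,CLR}, we understand the term in this sense also when the tail is infinite.

It is enough to check \eqref{gauss} on $M^\circ$. There, by \eqref{sh}, the only nonzero components of the curvature are the sectional curvatures $R^{ij}_{ij}$, and \eqref{gauss} reads $R^{ij}_{ij}=\sum_\alpha\epsilon_\alpha w^i_\alpha w^j_\alpha$ for $i\ne j$.

The \emph{spectrum} \cite{H} is the complex subspace $L\subset T^*M$ defined by
\[
\xi(e)=1,\qquad \xi(X\circ Y)=\xi(X)\xi(Y).
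\]
The projection $\pi:L\to M$ is finite. Sending $X$ to the function $\xi(X)$ identifies the algebra $\cT_M$ of vector fields with $\pi_*\cO_L$.

Suppose that $L$ is smooth at the points $\xi_1,\dots,\xi_r$ lying over $o$. Over $M^\circ$ its sheets are the graphs of the $d\la_i$. Hence $L$ is Lagrangian, and the Liouville form restricts to it as $df$ for a function $f$. The field $e$ preserves the product, so it lifts to $L$, and $df(e)=1$. In particular $df$ does not vanish. F-manifolds with smooth spectrum are locally the products of bases of miniversal unfoldings of isolated hypersurface singularities \cite{H}.

Now let $u_t=A(u)u_x$ be a single system, and put $\chi(p,u)=\det(p-A(u))$. We consider the following condition.

\smallskip
\noindent\textbf{(T)} \emph{For each multiple eigenvalue $p_0$ of $A(o)$, the covector $d_u\chi(p_0,o)$ is neither zero nor a left eigenvector of $A(o)$ with eigenvalue $p_0$.}

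\begin{prop}\label{propT}
If \textup{(T)} holds, the eigenvalues of $A$ are distinct on a dense open set $M^\circ$ near $o$. Suppose that the system has Riemann invariants and is semi-Hamiltonian on $M^\circ$. Then it is a flow of a semi-Hamiltonian F-manifold with smooth spectrum.
\end{prop}

\begin{proof}
At a multiple eigenvalue, $d_u\chi=-\operatorname{tr}(\adj(p-A)\,dA)$ is nonzero, so $\adj(p-A)\neq0$. Thus $A(o)$ has one Jordan block for each eigenvalue, and it has a cyclic covector $\ell_0$. Moreover $d\chi\ne0$ on $\Sigma=\{\chi=0\}\subset\C\times M$. So $\Sigma$ is smooth, and Sard's theorem gives the first assertion.

Put $\ell=\ell_0\adj(p-A)$. Its $N$ coefficients as a polynomial in $p$ form a coframe, and on $\Sigma$ it is a left eigenvector. We claim that its pull-back to $\Sigma$ does not vanish over $o$. This is clear at a simple eigenvalue. At a multiple one, $T\Sigma$ projects onto $\ker d_u\chi$, on which $\ell\ne0$ by (T).

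Over $M^\circ$ the pull-back is proportional, on each sheet, to the differential of a Riemann invariant. It therefore satisfies the Frobenius condition everywhere, and equals $\mu\,df$ with $\mu\ne0$.

The map $X\mapsto\ell(X)/\mu$ is an isomorphism
\[
\cT_M\longrightarrow\cO_M[p]/(\chi)=\pi_*\cO_\Sigma ,
\]
and it turns $A$ into multiplication by $p$. Transport the product to $\cT_M$. Its spectrum is isomorphic to $\Sigma$, and $A=v\,\circ$ with $v=Ae$. On $M^\circ$ the map is $X\mapsto(X\la_1,\dots,X\la_N)$, where $\la_i$ is $f$ on the $i$-th sheet. Hence the $\la_i$ are Riemann invariants and $\pa_i\circ\pa_j=\delta_{ij}\pa_i$.

It remains to extend the connection \eqref{chr}, which we do as in \cite{AL}. It is torsion free and satisfies $\nabla e=0$ and $d_\nabla A=0$. These conditions are linear algebraic equations for the Christoffel symbols, with holomorphic coefficients. A solution of the homogeneous equations at $o$ is a symmetric tensor $S$ with $S(e,\cdot)=0$ and $S(X,AY)=S(AX,Y)$. Then $S(X,A^ke)=0$ for all $k$, so $S=0$. By Cramer's rule the solution on $M^\circ$ extends holomorphically to $o$.
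\end{proof}

\section{Reductions of the 2D Toda hierarchy}

The dispersionless 2D Toda hierarchy \cite{TT} is written for two functions
\[
\la=p+u_0+u_1p^{-1}+\cdots,\qquad \bla=e^{\varphi}p^{-1}+\bar u_0+\cdots,
\]
defined near $p=\infty$ and $p=0$. Both satisfy the Lax equations
\[
\pa_{t_n}(\cdot)=\{B_n,\cdot\},\qquad \pa_{\bar t_n}(\cdot)=\{\bar B_n,\cdot\},
\]
where $B_n=\frac1n(\la^n)_+$, $\bar B_n=\frac1n(\bla^n)_-$ and $\{a,b\}=p(a_pb_x-b_pa_x)$.

By a \emph{reduction} we mean a family $(\la,\bla)$ parametrized by $u\in M$ with two properties. No nonzero tangent vector annihilates both functions, and the Lax equations are induced by systems $u_{t_n}=A_{(n)}u_x$ and $u_{\bar t_n}=\bar A_{(n)}u_x$. Unlike \cite{CLR}, we do not assume that these systems are diagonal, or that $\la$ continues analytically to the velocities. We put $A=A_{(1)}$. In this section $d$ is the differential in $u$ at fixed $p$.

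\begin{lemma}\label{cyc}
The matrix $A$ is invertible, the covector $du_0$ is cyclic for it, and
\begin{equation}\label{loew}
d\la=p\la_p\,du_0\,(p-A)^{-1},\qquad d\bla=p\bla_p\,du_0\,(p-A)^{-1}.
\end{equation}
Moreover $A_{(n)}=(p\,\pa_pB_n)|_{p=A}$ and $\bar A_{(n)}=(p\,\pa_p\bar B_n)|_{p=A}$.
\end{lemma}

\begin{proof}
The $t_1$ equations are $d\la\,(p-A)=p\la_p\,du_0$ and the same for $\bla$. This gives \eqref{loew}. If $du_0(A^kX)=0$ for all $k\ge0$, then $X\la=X\bla=0$, so $X=0$. Hence $du_0$ is cyclic. The coefficient of $p^{-1}$ in the equation for $\bla$ gives $du_0=d\varphi\,A$. So $AX=0$ also implies $X=0$.

Put $\beta(p)=p\,\pa_pB_n$. By \eqref{loew}, the $t_n$ equation is
\[
du_0(p-A)^{-1}(\beta(p)-A_{(n)})=dB_n .
\]
Therefore $du_0(p-A)^{-1}(\beta(A)-A_{(n)})$ is a Laurent polynomial in $p$. It is regular at $0$ and vanishes at $\infty$, so it is zero. Cyclicity gives $A_{(n)}=\beta(A)$. The same argument applies to $\bar t_n$.
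\end{proof}

\begin{prop}\label{toda}
Let $o$ be any point of a reduction, and let $p_1,\dots,p_r$ be the distinct eigenvalues of $A(o)$. Near the points $(p_k,o)$ there is a function $F(p,u)$ such that $F_p/\chi$ is holomorphic and nonzero, and
\begin{equation}\label{F}
dF=pF_p\,du_0\,(p-A)^{-1}.
\end{equation}
For any such $F$, the map $X\mapsto X(F)$ is an isomorphism of $\cT_M$ onto $\cO_M[p]/(\chi)$. The reduction satisfies \textup{(T)}, and it is semi-Hamiltonian on $M^\circ$, with the critical values of $F$ as Riemann invariants.
\end{prop}

\begin{proof}
Consider the form $\omega=\chi\,dp+p\,du_0\adj(p-A)$ on $\C\times M$. Near $p=\infty$ it is proportional to the total differential of $\la$. It is polynomial in $p$, so it satisfies the Frobenius condition everywhere. By Lemma \ref{cyc} it does not vanish at $(p_k,o)$. Hence $\omega=\mu(F_p\,dp+dF)$ with $\mu\neq0$, which gives $F$.

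We have $\mu X(F)=p\,du_0\adj(p-A)X$. The isomorphism follows, because $du_0$ is cyclic and $p/\mu$ is a unit.

If $p_k$ is multiple, choose $X$ at $o$ with $X(F)=p-p_k+O((p-p_k)^2)$. At $(p_k,o)$ we then have $X(F)=0$ and $X(\chi)=\mu X(F_p)\ne0$. Since $dF(p_k,o)$ spans the left eigenspace, (T) holds.

On $M^\circ$ let $v^i$ be the eigenvalues and put $\la_i=F(v^i,u)$. The differentials $d\la_i=dF|_{p=v^i}$ are independent left eigenvectors. So the $\la_i$ are Riemann invariants, and all flows are diagonal by Lemma \ref{cyc}. We are now in the setting of \cite[Section 3]{CLR}. It is shown there that the Gibbons--Tsarev equations hold,
\begin{equation}\label{GT}
\pa_jv^i=\frac{v^iv^j\,\pa_j\varphi}{v^j-v^i},\qquad
\pa_i\pa_j\varphi=\frac{2v^iv^j\,\pa_i\varphi\,\pa_j\varphi}{(v^i-v^j)^2}\qquad(i\neq j),
\end{equation}
that the system is semi-Hamiltonian, and that all the flows are symmetries.
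\end{proof}

In Proposition \ref{propT} we can thus take $f=F|_\Sigma$. If $\la$ continues to the points $p_k$ with $\la_p/\chi\neq0$, we can take $F=\la$. Jordan blocks occur only on a proper analytic subset, in agreement with the result of \cite{ALPG} for the dispersionless KP equation.

\section{Hamiltonian formulation}

We first reduce the problem to the existence of an intertwining operator. We then construct that operator, and finally return to the Toda reductions.

\subsection*{Intertwiners}
Choose coordinates $(s,y^1,\dots,y^{N-1})$ centred at $o$, with $e=\pa:=\pa/\pa s$. The indices $b,c$ will refer to the $y$'s. The equations for symmetries are $\cD_bw=0$, where
\[
\cD_b=\pa_b-Q_b,\qquad Q_b=C_b\,\pa+D_b .
\]
Here $C_b$ is the matrix of $\pa_b\,\circ$, which is independent of $s$, and $D_b$ is holomorphic.

On $M^\circ$ take a local solution $g_{ii}=H_i^2$ of \eqref{ts}, and set $\gamma_{ij}=\pa_jH_i/H_j$ for $i\ne j$ and $\gamma_{ii}=0$. Let $E_j$ be the $j$-th diagonal matrix unit. In the orthonormal frame $H_i^{-1}\pa_i$,
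\begin{equation}\label{ortho}
\cD_j=\pa_j-E_j\pa-[\gamma,E_j].
\end{equation}
Condition \eqref{sh} becomes the Darboux system $\pa_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}$ for distinct indices, which is the condition $[\cD_j,\cD_k]=0$. The $\pa_b$ are combinations of the $\pa_j$ with coefficients independent of $s$. Hence $[\cD_b,\cD_c]=0$ on $M^\circ$, and by continuity everywhere.

Let $\cA$ be the ring of series $\sum_{l\le m}a_l(s,y)\pa^l$ whose coefficients are holomorphic on a common neighbourhood of $o$ and satisfy $|a_{-l}|\le\kappa^ll!$ for $l\geq1$, with some constant $\kappa$. A star denotes the formal adjoint in $s$ combined with transposition. An \emph{intertwiner} is an $N\times N$ matrix $\cL$ over $\cA$ such that
\begin{equation}\label{int}
\pa_b(\cL)=Q_b\cL+\cL Q_b^*\qquad\text{for all }b .
\end{equation}
The adjoint of an intertwiner is an intertwiner.

Write $\cD_X=X-Q_X$ for any field $X$ commuting with $e$. The equation $X(\cL)=Q_X\cL+\cL Q_X^*$ is linear in $X$ over functions of $y$, and it holds trivially for $X=e$. It is also covariant under changes of frame $w\mapsto Tw$, $\cL\mapsto T\cL T^t$. On $M^\circ$ we may therefore use \eqref{int} with $X=\pa_j$, in any frame.

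\begin{lemma}\label{curv}
Let $\cL$ be an intertwiner of order $m=\pm1$ whose leading coefficient $G$ is invertible at $o$. Then $g=G^{-1}$ is an admissible metric, and $\frac12(\cL-\cL^*)$ has the same leading coefficient. If $m=1$ and $\cL^*=-\cL$, the coefficient $K_0$ of $\pa^{-1}$ satisfies, in the frame $\pa_i$ on $M^\circ$,
\[
K_0^{ij}=R^{ij}_{ij}\qquad(i\ne j).
\]
\end{lemma}

\begin{proof}
In the frame $\pa_i$ we have $Q_j=E_j\pa+D_j$, with $(D_j)_{ii}=-a_{ij}$ for $i\ne j$. Write $\cL=G\pa^m+G_1\pa^{m-1}+\cdots$. The two top orders of \eqref{int} give
\[
[E_j,G]=0,\qquad \pa_jG=E_j\,\pa(G)+[E_j,G_1]+D_jG+GD_j^t .
\]
So $G$ is diagonal, and $\pa_jG^{ii}=-2a_{ij}G^{ii}$ for $i\neq j$. Thus $g$ is admissible. Since $m$ is odd, $\cL^*$ has leading coefficient $-G$.

Now let $m=1$ and $\cL^*=-\cL$. Use the orthonormal frame of $g$, in which $D_j=[\gamma,E_j]$. Then
\[
\cL=\pa+S+\hat K\pa^{-1}+\cdots,\qquad S^t=-S,\qquad \hat K_{ij}=H_iH_jK_0^{ij}.
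\]
The terms of order one in \eqref{int} give $[E_j,S-\gamma+\gamma^t]=0$, so $S=\gamma-\gamma^t$. The terms of order zero give
\[
\pa_jS=E_j\,\pa(S)+D_jS+SD_j^t+\pa(D_j^t)+[E_j,\hat K].
\]
The $(i,j)$ entry of this equation, for $i\ne j$, is
\[
\hat K_{ij}=-\pa_jS_{ij}-\sum_{k\ne i,j}S_{ik}\gamma_{jk}-\pa(\gamma_{ji}).
\]
By the Darboux system, $\pa(\gamma_{ji})=\pa_i\gamma_{ji}+\pa_j\gamma_{ji}+\sum_{k\neq i,j}\gamma_{jk}\gamma_{ki}$. Hence
\begin{equation}\label{lame}
\hat K_{ij}=-\pa_j\gamma_{ij}-\pa_i\gamma_{ji}-\sum_{k\ne i,j}\gamma_{ik}\gamma_{jk}.
\end{equation}
The right hand side is the classical expression for $H_iH_jR^{ij}_{ij}$.
\end{proof}

\begin{lemma}\label{expand}
Let $\cL$ be an intertwiner with $\cL^*=-\cL$, and let $K_0$ be its coefficient of $\pa^{-1}$. Then near $o$
\[
K_0=\sum_\alpha\epsilon_\alpha\,w_\alpha\otimes w_\alpha ,
\]
where the $w_\alpha$ are symmetries and $\sum_\alpha\sup|w_\alpha|<\infty$.
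\end{lemma}

\begin{proof}
To the negative part $\cL_-=\sum_{l\ge0}K_l\pa^{-l-1}$ we attach the kernel
\[
K(s,s',y)=\sum_{l\geq0}K_l(s,y)\frac{(s-s')^l}{l!}.
\]
The growth condition defining $\cA$ makes it converge near the origin. The operator $h_1\pa^{-1}h_2$ has kernel $h_1(s)h_2(s')$. The negative parts of $\pa\cL_-$ and $\cL_-\pa$ have kernels $\pa_sK$ and $-\pa_{s'}K$, and $\cL_-^*$ has kernel $-K(s',s,y)^t$.

Therefore $K(s,s',y)=K(s',s,y)^t$, and the negative part of \eqref{int} is
\begin{equation}\label{ker}
\pa_bK=(Q_b\otimes1+1\otimes Q_b)K ,
\end{equation}
where the two copies of $Q_b$ act in $s$ and in $s'$. A holomorphic solution of \eqref{ker} is determined by its restriction to $y=0$.

Choose $\delta>0$ such that $K(s,s',0)$ is holomorphic near $|s|,|s'|\le4\delta$. For $\nu=(l,i)$ put $|\nu|=l$. Let $w_\nu$ be the symmetry whose value at $y=0$ is $(s/2\delta)^l$ times the $i$-th basis vector. These data are bounded by $1$ on $|s|\le2\delta$, and the $\cD_b$ commute. By the linear Cauchy--Kovalevskaya theorem, the $w_\nu$ exist and are uniformly bounded on one neighbourhood of $o$.

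Cauchy's inequalities give $K=\sum k_{\nu\nu'}w_\nu\otimes w_{\nu'}$ at $y=0$, with
\[
k_{\nu\nu'}=k_{\nu'\nu}=O(2^{-|\nu|-|\nu'|}).
\]
The series $\sum k_{\nu\nu'}w_\nu(s,y)\otimes w_{\nu'}(s',y)$ converges uniformly and solves \eqref{ker}, so it equals $K$. Setting $s'=s$ we obtain
\[
K_0=\sum_{\nu,\nu'}\frac{k_{\nu\nu'}}4\Big((w_\nu+w_{\nu'})^{\otimes2}-(w_\nu-w_{\nu'})^{\otimes2}\Big).
\]
Since $\sum|k_{\nu\nu'}|^{1/2}<\infty$, the coefficients can be absorbed into the symmetries.
\end{proof}

\subsection*{Existence of intertwiners}
We assume from now on that the spectrum is smooth over $o$. Let $(\sigma,\tau_b)$ be the coordinates dual to $(s,y^b)$, and put $\eta_b=\tau_b/\sigma$ and $\hbar=\pa^{-1}$.

Fix $\xi\in T^*_oM$ with $\sigma=1$. Let $\cE$ be the ring of germs at $\xi$ of analytic microdifferential operators of finite order, and let $\cE(m)$ consist of those of order at most $m$. The principal symbol identifies $\cE(0)/\hbar\cE(0)$ with the ring $\cO_\xi$ of germs of functions of $(s,y,\eta)$. The ring $\cA$ is the commutant of the $y^b$ in $\cE$, and we put $\cA(m)=\cA\cap\cE(m)$.

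We use three classical results; see \cite[Chapter II]{SKK} and \cite[Chapters I, II]{S}.

\smallskip
\noindent(M1) The ring $\cE(0)$ is left Noetherian, and an operator whose principal symbol is nonzero at $\xi$ is invertible. The same then holds for $\cA(0)$, which is a direct summand of $\cE(0)$ as a right $\cA(0)$-module. In particular Nakayama's lemma applies, in both rings, to the ideal generated by $\hbar$.

\smallskip
\noindent(M2) \emph{Division.} Let $P\in\cE(0)$, and suppose that its symbol, restricted to the $\eta_b$-axis through $\xi$, vanishes to finite order $n$. Then every $S\in\cE(0)$ is uniquely of the form
\[
S=S'P+\sum_{l<n}R_l(\hbar\pa_b)^l,\qquad S',R_l\in\cE(0),\quad [R_l,y^b]=0 .
\]
By uniqueness, if $S$ and $P$ commute with $y^c$, where $c\neq b$, then so do the $R_l$.

\smallskip
\noindent(M3) \emph{Structure theorem} (\cite[Chapter II, \S5.1]{SKK}, \cite[Chapter I, \S6]{S}). Let $\Lambda$ be a germ at $\xi$ of a conic involutive submanifold of codimension $N-1$, on which the Liouville form does not vanish. Call an element $z$ of an $\cE$-module \emph{simple along $\Lambda$} if the principal symbols of its annihilator generate the ideal of $\Lambda$. There is a quantized contact transformation to new generators $\hat s,\hat y^b,\hat\pa,\hat\pa_b$ of $\cE$, in whose symbols $\xi=(0;d\hat s)$ and $\Lambda=\{\hat\tau=0\}$. Fix such a transformation. For every simple $z$ there is an invertible $U\in\cE(0)$ such that the annihilator of $Uz$ is $\sum_b\cE\hat\pa_b$.

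\smallskip
We apply these results at each point $\xi_k\in L$ over $o$, writing $\cE_k$ for the corresponding ring, with $\Lambda=\C^*L$. This manifold is involutive, being a union of Lagrangian submanifolds. The Liouville form restricts to it as $\sigma\,df\ne0$.

Treating elements of $\cE_k^N$ as rows, define
\[
\cM_k=\cE_k^N\Big/\sum_b\cE_k^N\cD_b .
\]
Let $\cM_k(0)$ be the image of $\cE_k(0)^N$, and let $\bw^1,\dots,\bw^N$ be the classes of the standard rows. Define $\cM_k'$, $\cM'_k(0)$ and $\theta_1,\dots,\theta_N$ in the same way from the adjoint operators
\[
\cD_b'=\pa_b+Q_b^*=\pa_b-C_b^t\pa+D_b^t ,
\]
which also commute.

\begin{lemma}\label{free}
The module $\cM_k(0)$ is generated over $\cE_k(0)$ by one element which is simple along $\Lambda$. The direct sum $\bigoplus_k\cM_k(0)$ is free over $\cA(0)$, with basis $\bw^1,\dots,\bw^N$. The same statements hold for $\cM_k'(0)$ and the $\theta_i$.
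\end{lemma}

\begin{proof}
\emph{Step 1: the symbol module.} We claim that
\begin{equation}\label{gr}
\cM_k(0)/\hbar\cM_k(0)=\cO_{\xi_k}^N\Big/\sum_b\cO_{\xi_k}^N(\eta_b-C_b).
\end{equation}
The commuting matrices $\eta_b-C_b$ form a regular sequence on $\cO_{M,o}[\eta]^N$, since each is monic in a separate variable. By flatness they do so on $\cO_{\xi_k}^N$.

Let $J=\sum_b r_b\cD_b$ have order at most $0$, with $r_b\in\cE_k(m)^N$ and $m\ge0$. The symbols of the $r_b$ satisfy $\sum\bar r_b(\eta_b-C_b)=0$. By regularity, $\bar r_b=\sum_c\bar q_{bc}(\eta_c-C_c)$ with $\bar q_{bc}=-\bar q_{cb}$. Choose antisymmetric lifts $q_{bc}$ of order $m-1$, and replace $r_b$ by $r_b-\sum_cq_{bc}\cD_c$. This lowers $m$, and it does not change $J$ because the $\cD_b$ commute. After finitely many steps $m=-1$. So the symbol of $J$ lies in $\sum_b\cO_{\xi_k}^N(\eta_b-C_b)$, which proves \eqref{gr}.

The right hand side of \eqref{gr} is the component at $\xi_k$ of the module of rows $\cO_{M,o}^N$, on which $\eta_b$ acts by $C_b$. For the adjoint system it acts by $C_b^t$. As modules over $\pi_*\cO_L=\cT_M$, these two modules are $\operatorname{Hom}_{\cO_M}(\pi_*\cO_L,\cO_M)$ and $\pi_*\cO_L$. Both are free of rank one. For the first we use that $L$ is smooth: the fibre of $\pi$ is then a complete intersection, hence Gorenstein.

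\emph{Step 2: simplicity.} Lift a generator of \eqref{gr} to $z\in\cM_k(0)$. By Nakayama's lemma, $\cM_k(0)=\cE_k(0)z$. If $P\in\cE_k(0)$ annihilates $z$, its symbol vanishes on $L$. Conversely, if the symbol of $P$ vanishes on $L$, then $Pz=\hbar P'z$ with $P'\in\cE_k(0)$, and $P-\hbar P'$ annihilates $z$. So $z$ is simple.

\emph{Step 3: freeness.} The $\cA(0)$-submodule of $\cM_k(0)$ spanned by the $\bw^i$ is Noetherian. It is stable under $\hbar\pa_b$, because $\pa_b\bw=Q_b\bw$. Hence each $\bw^i$ is annihilated by a monic polynomial $P_{b,i}$ in $\hbar\pa_b$ with coefficients in $\cA(0)$.

Take an element $\sum S_i\bw^i$ of $\cM_k(0)$. Divide $S_i$ by $P_{1,i}$, and re-express the elements $(\hbar\pa_1)^l\bw^i$ through the $\bw^j$. This makes the coefficients commute with $y^1$. Repeating with the $P_{2,i}$ makes them commute with $y^1$ and $y^2$, and so on. Thus $\cM_k(0)$ is finitely generated over $\cA(0)$.

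By Step 1, the map $\cA(0)^N\to\bigoplus_k\cM_k(0)$ is bijective modulo $\hbar$. It is surjective by Nakayama's lemma. A nonzero element of its kernel could be multiplied by a power of $\pa$ so as to have order exactly zero, contradicting injectivity modulo $\hbar$.
\end{proof}

Given germs $\phi=(\phi_1,\dots,\phi_r)$ of functions of one variable at the points $f(\xi_k)$, let $\phi(f)$ denote the vector field corresponding to the function on $L$ that equals $\phi_k(f)$ near $\xi_k$.

\begin{prop}\label{exist}
For $m=\pm1$ there is an intertwiner of order $m$ whose leading coefficient $G$ is invertible at $o$. For every $\phi$ there is also one with leading coefficient $(\phi(f)\circ)\,G$.
\end{prop}

\begin{proof}
By Lemma \ref{free} and (M3), both $\cM_k$ and $\cM_k'$ are isomorphic to $\cE_k/\sum_b\cE_k\hat\pa_b$, with $\cM_k(0)$ and $\cM'_k(0)$ corresponding to the image of $\cE_k(0)$. Right multiplication by $\hat\pa^m$ is an automorphism of this module. We obtain isomorphisms $\Psi_k:\cM_k\to\cM_k'$ carrying $\cM_k(0)$ onto $\pa^m\cM'_k(0)$.

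Put $\Psi=\bigoplus\Psi_k$. By Lemma \ref{free}, $\Psi(\bw)=\cL\theta$ and $\Psi^{-1}(\theta)=\cL'\bw$, for matrices $\cL$ over $\cA(m)$ and $\cL'$ over $\cA(-m)$. Freeness gives $\cL\cL'=1$, so the leading coefficient of $\cL$ is invertible. Applying $\Psi$ to $\cD_b\bw=0$ and using $\pa_b\theta=-Q_b^*\theta$, we get
\[
\big(\pa_b(\cL)-\cL Q_b^*-Q_b\cL\big)\theta=0 .
\]
Freeness now gives \eqref{int}.

On $\Lambda$ the Liouville form equals both $\sigma\,df$ and $\hat\sigma\,d\hat s$. So on $L$ the function $f$ is a function of $\hat s$. Right multiplication by a function of $\hat s$ is an endomorphism of $\cE_k/\sum_b\cE_k\hat\pa_b$. Hence there is an $\cE_k$-linear endomorphism $\Theta_k$ of $\cM_k$ that preserves $\cM_k(0)$ and induces multiplication by $\phi_k(f)$ on \eqref{gr}.

For $\Theta=\bigoplus\Theta_k$ we have $\Theta(\bw)=T\bw$, where $T$ is a matrix over $\cA(0)$ with leading coefficient $\phi(f)\,\circ$. The argument above, applied to $\Psi\Theta$, shows that $T\cL$ is an intertwiner.
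\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Consider a semi-Hamiltonian F-manifold whose spectrum is smooth at the $r$ points over $o$. The following statements hold near $o$.
\begin{enumerate}
\item[(i)] There is an admissible metric $g$. All admissible metrics are given by
\[
g_\phi^{-1}=(\phi(f)\circ)\,g^{-1},
\]
where $\phi_1,\dots,\phi_r$ are arbitrary nonvanishing functions of one variable.
\item[(ii)] Every admissible metric is the metric of a Ferapontov structure, and the resulting operators \eqref{Pi} are mutually compatible.
\item[(iii)] Every flow of the hierarchy is Hamiltonian with respect to each of these operators, with a holomorphic Hamiltonian density.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Proposition \ref{exist} and Lemma \ref{curv} give $g$, and each $g_\phi$ is admissible by \eqref{ts}. Let $g'$ be any admissible metric. The endomorphism $g'^{-1}g$ is diagonal on $M^\circ$, so it equals $\psi\,\circ$ for the invertible holomorphic field $\psi=g'^{-1}g\,e$. By \eqref{ts}, $\pa_j\psi^i=0$ for $j\ne i$. As a function on $L$, $\psi$ thus satisfies $d\psi\wedge df=0$. Since $df\neq0$, it is a function of $f$ near each $\xi_k$.

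(ii) By (i) and Proposition \ref{exist}, the inverse of any admissible metric is the leading coefficient of an intertwiner of order one. By Lemma \ref{curv} we may take it skew-adjoint. Lemmas \ref{curv} and \ref{expand} then give $R^{ij}_{ij}=\sum\epsilon_\alpha w_\alpha^iw_\alpha^j$ on $M^\circ$. Hence \eqref{gauss} holds on a full neighbourhood of $o$.

For an admissible metric, the nonzero coefficients $-g^{ii}\tilde\Gamma^j_{ik}$ on $M^\circ$ are $\frac12\pa_kg^{ii}$, $-g^{ii}a_{ji}$ and $g^{jj}a_{ij}$. They are linear in $g^{-1}$. Since intertwiners form a vector space, a generic linear combination of two of our operators is again the operator of a Ferapontov structure. This is compatibility.

(iii) Let $W=w\,\circ$ for a symmetry $w$. On $TM\oplus\ell^2$ consider the holomorphic connection
\[
\hat\nabla_X(Y,\rho)=\Big(\tilde\nabla_XY+\sum_\alpha\epsilon_\alpha\rho_\alpha W_\alpha X,\ \ X(\rho_\alpha)-g(W_\alpha X,Y)\Big).
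\]
It is flat, by the Gauss and Codazzi equations and the commutativity of the $W_\alpha$. The one-form $X\mapsto(WX,0)$ is $\hat\nabla$-closed, because $W$ is Codazzi, symmetric and commutes with the $W_\alpha$. So it equals $\hat\nabla(Y,\rho)$ for a holomorphic section $(Y,\rho)$.

Then $\tilde\nabla Y$ is symmetric, so $Y=\grad h$ for some function $h$. We obtain
\[
W=\tilde\nabla\grad h+\sum_\alpha\epsilon_\alpha\rho_\alpha W_\alpha,\qquad d\rho_\alpha=dh\,W_\alpha .
\]
This says that $Wu_x=\Pi\,dh$, with $\rho_\alpha$ as the primitives in the tail.
\end{proof}

For a tail given by a contour integral, the proof of (iii) applies with $\ell^2$ replaced by the space of continuous functions on the contour.

\begin{thm}\label{single}
Let the analytic system $u_t=A(u)u_x$ satisfy \textup{(T)} at $o$. Suppose that it has Riemann invariants and is semi-Hamiltonian wherever its velocities are distinct. Then near $o$ it is Hamiltonian with respect to a Ferapontov structure. If the system and the point $o$ are real, the structure and the Hamiltonian can be chosen real.
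\end{thm}

\begin{proof}
The first statement follows from Proposition \ref{propT} and Theorem \ref{main}.

In the real case choose $\ell_0$ real and $f$ compatible with complex conjugation. In real coordinates $(s,y)$ the $Q_b$ are then real, so the conjugate $\bar\cL$ of an intertwiner is an intertwiner. The polynomial $\det(\zeta G(o)+\bar G(o))$ in $\zeta$ is nonzero. So for a suitable $c$ with $|c|=1$, the real intertwiner $c\cL+\bar c\bar\cL$ has invertible leading coefficient. The remaining steps can be carried out over $\mathbb R$.
\end{proof}

\subsection*{The Toda reductions}
By Proposition \ref{toda}, Theorem \ref{main} applies at every point of every reduction. In this case the operators can be written down.

Let $p_k$ have multiplicity $m_k$, so that $F(\cdot,o)-F(p_k,o)$ has a zero of order $m_k+1$ at $p_k$. Let $C_k$ be a small circle about $F(p_k,o)$, traversed $m_k+1$ times. For $u$ near $o$, the equation $F(p,u)=\zeta$ defines a function $p(\zeta,u)$ along $C_k$, holomorphic in $u$. It traces a simple loop $\Gamma_k$ around the $m_k$ eigenvalues near $p_k$. Put $C=\bigcup C_k$ and $\Gamma=\bigcup\Gamma_k$.

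\begin{thm}\label{explicit}
Near any point of any reduction, and for any $F$ as in Proposition \ref{toda}, the metric
\begin{equation}\label{res}
g(X,Y)=\frac1{2\pi i}\oint_\Gamma\frac{X(F)\,Y(F)}{F_p}\,\frac{dp}{p^2}
\end{equation}
is admissible. All flows are Hamiltonian with respect to
\[
\Pi^{ij}=g^{ij}\pa_x-g^{il}\tilde\Gamma^j_{lk}u^k_x-\frac1{2\pi i}\int_C(W(\zeta)u_x)^i\,\pa_x^{-1}\,(W(\zeta)u_x)^j\,d\zeta ,
\]
where $W(\zeta)=p_\zeta\,A(p-A)^{-2}$ and $p=p(\zeta,u)$. Every admissible metric arises from some $F$.
\end{thm}

\begin{proof}
The residue pairing on $\C\{z\}/(z^{m})$ is nondegenerate. So Proposition \ref{toda} shows that \eqref{res} is nondegenerate at $o$. Both $g$ and $W(\zeta)$ are holomorphic on a full neighbourhood of $o$. It remains to verify identities on $M^\circ$, where we follow the computation of \cite[Section 4]{CLR}.

We have $(\pa_jF)(v^i)=\delta_{ij}$ and $\pa_ju_0=v^j\pa_j\varphi$. Letting $p\to v^i$ in \eqref{F}, we find that $g$ is diagonal, with
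\[
g_{ii}=H_i^2=\frac1{(v^i)^2F_{pp}(v^i)}=\pa_i\varphi .
\]
By \eqref{GT} it is admissible, and $\gamma_{ij}=H_iH_jv^iv^j/(v^i-v^j)^2$ is symmetric. So \eqref{lame} gives $R^{ij}_{ij}=-e(\gamma_{ij})/(H_iH_j)$.

At fixed $\zeta$ we have $\pa_jp=-p\,\pa_ju_0/(p-v^j)$. Together with \eqref{GT}, this shows that $p/(p-v^i)$ solves the first system in \eqref{ts}. So does minus its $\zeta$-derivative, which is the $i$-th eigenvalue $w^i(\zeta)$ of $W(\zeta)$.

The function
\[
V=\frac{1-e(F)}{F_p}=\frac1{F_p}-\sum_l\frac{p\,v^l\pa_l\varphi}{p-v^l}
\]
is holomorphic inside $\Gamma$. Differentiating $e(F)+VF_p=1$ once and twice in $p$, at $p=v^i$, gives
\[
e(v^i)=V(v^i),\qquad e\big(\log(H_iv^i)\big)=V_p(v^i).
\]
Therefore
\begin{align*}
R^{ij}_{ij}&=-\frac{v^iv^j}{(v^i-v^j)^2}\Big(V_p(v^i)+V_p(v^j)-2\,\frac{V(v^i)-V(v^j)}{v^i-v^j}\Big)\\
&=-\frac{v^iv^j}{2\pi i}\oint_\Gamma\frac{V\,dp}{(p-v^i)^2(p-v^j)^2}.
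\end{align*}
The sum over $l$ in $V$ contributes nothing, since its integrand is rational, has all its poles inside $\Gamma$, and is $O(p^{-4})$ at infinity. What remains is $-\frac1{2\pi i}\int_Cw^i(\zeta)w^j(\zeta)\,d\zeta$, as required.

Finally, replacing $F$ near $p_k$ by $\Phi_k(F)$, with $\Phi_k'=1/\phi_k$, replaces $g$ by $g_\phi$. By Theorem \ref{main}(i) this gives all admissible metrics.
\end{proof}

For distinct velocities and $F=\la$ this is the main theorem of \cite{CLR}. The general metric considered there is $\pa_i\varphi/\phi_i(\la_i)$, with $N$ independent functions $\phi_i$. By Theorem \ref{main}(i), it extends nondegenerately through a collision if and only if the $\phi_i$ of each colliding group are restrictions of one holomorphic function, nonzero at the common critical value.

\section{Purely nonlocal Hamiltonian structures}

By \cite{GLR2}, for commuting diagonal flows the operator
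\begin{equation}\label{pure}
\Pi^{ij}=\sum_\alpha\epsilon_\alpha(W_\alpha u_x)^i\,\pa_x^{-1}\,(W_\alpha u_x)^j
\end{equation}
is Hamiltonian when $\sum_\alpha\epsilon_\alpha w_\alpha^iw_\alpha^j=0$ for $i\ne j$. Its metric is given by $g^{ii}=\sum_\alpha\epsilon_\alpha(w^i_\alpha)^2$. In invariant form the condition is $\sum_\alpha\epsilon_\alpha W_\alpha X\wedge W_\alpha Y=0$. Intertwiners of order $-1$ provide such operators through collisions.

\begin{thm}
Under the hypothesis of Theorem \ref{main}, every admissible metric has an expansion
\[
g^{-1}=\sum_\alpha\epsilon_\alpha\,w_\alpha\otimes w_\alpha
\]
near $o$, where the $w_\alpha$ are symmetries and $\sum\sup|w_\alpha|<\infty$. It is therefore the metric of a purely nonlocal structure \eqref{pure}. For a Toda reduction and the metric \eqref{res},
\[
g^{-1}=\frac1{2\pi i}\int_C\big(p(p-A)^{-1}e\big)^{\otimes2}\,d\zeta .
\]
\end{thm}

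\begin{proof}
Theorem \ref{main}(i), Proposition \ref{exist} and Lemma \ref{curv} give a skew-adjoint intertwiner $g^{-1}\pa^{-1}+\cdots$. Lemma \ref{expand} gives the expansion. The condition of \cite{GLR2} holds on $M^\circ$ because $g$ is diagonal, and its invariant form holds everywhere by continuity.

In the Toda case, the $(i,j)$ component of the integral on $M^\circ$ is
\[
\frac1{2\pi i}\oint_\Gamma\frac{p^2F_p\,dp}{(p-v^i)(p-v^j)}=\delta_{ij}(v^i)^2F_{pp}(v^i)=g^{ij},
\]
as in \cite[Section 5]{CLR}. Both sides of the identity are holomorphic at $o$.
\end{proof}

\section{Examples}

\subsection*{A Toda reduction}
The constraint
\[
\la=\bla^2=p+u_0+u_1p^{-1}+u_2p^{-2},\qquad u_2\ne0,
\]
defines a reduction with $\chi=p^3-u_1p-2u_2$. Two velocities collide on the surface $u_1^3=27u_2^2$. Theorem \ref{explicit} applies there with $F=\la$. The admissible metrics depend on two functions of one variable at points of this surface, and on three elsewhere.

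\subsection*{Sonic lines}
For $N=2$ the semi-Hamiltonian condition is void. At a Jordan block with left and right eigenvectors $\ell$ and $X$, condition (T) reads $\ell\,(X(A))\,X\ne0$, which is the usual formula for genuine nonlinearity. So every analytic two-component system is Hamiltonian near a genuinely nonlinear sonic point. For instance, the system of Tricomi type
\[
q_t=a(q,\rho)\,q_x+\rho_x,\qquad \rho_t=q\,q_x+a(q,\rho)\,\rho_x
\]
is hyperbolic for $q>0$ and elliptic for $q<0$. It is Hamiltonian across $q=0$ for every analytic function $a$.

Condition (T) cannot be removed from Theorem \ref{single}. Consider, for a constant $c$, the system of Keldysh type
\[
q_t=cq\,q_x+\rho_x,\qquad\rho_t=\rho\,q_x+cq\,\rho_x .
\]
On $\rho=0$ we have $d_u\chi=-d\rho$, which is a left eigenvector. The Riemann invariants are $\la_\pm=q\pm2\sqrt\rho$, with velocities $cq\pm\sqrt\rho$. Equation \eqref{ts} gives
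\[
g_{\pm\pm}=(\la_+-\la_-)^{2c-1}\psi_\pm(\la_\pm).
\]
The determinant $\Delta$ of $g$ in the coordinates $(q,\rho)$ is $4g_{++}g_{--}/\rho$. Hence
\[
\pa_+\pa_-\log\Delta=\frac{4(c-1)}{(\la_+-\la_-)^2}.
\]
Now $q$ and $\rho$ are polynomials in $\la_\pm$. So the left hand side is holomorphic if $g$ is holomorphic and nondegenerate at a point of $\rho=0$. Such a metric therefore exists only for $c=1$, which is the shallow water system with its flat metric $dq\,d\rho$.

\subsection*{A singular spectrum}
Smoothness cannot be removed from Theorem \ref{main} either. On the $(s,y)$-plane put $e=\pa_s$ and $\pa_y\circ\pa_y=y^2e$. The spectrum $\eta^2=y^2$ is singular over $y=0$.

Take $A=(\pa_y+cy\,e)\,\circ$ with $c$ constant. The fields $e$ and $Ae$ form a frame. So the connection \eqref{chr} is holomorphic on the whole plane, by the last step in the proof of Proposition \ref{propT}. The Riemann invariants are $\la_\pm=s\pm y^2/2$, and the velocities are $(c\pm1)y$.

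Suppose that $g$ is admissible at the origin. Then $g_{yy}=y^2g_{ss}$, so nondegeneracy forces $g_{sy}\ne0$ there. The function
\[
\psi=y\,g_{++}=\tfrac12(y\,g_{ss}+g_{sy})
\]
is thus holomorphic and nonzero at the origin. Equation \eqref{ts} gives
\[
\tfrac12\big(\pa_s-y^{-1}\pa_y\big)\log\psi=\frac{c}{2y^2}.
\]
The left hand side has at most a simple pole, so $c=0$. For $c\neq0$ this semi-Hamiltonian F-manifold has no admissible metric at the origin, and hence no Ferapontov structure.

\begin{thebibliography}{99}

\bibitem{AL} A. Arsie, P. Lorenzoni, \emph{Cyclic F-manifolds, distinguished connections and integrability}, arXiv:2605.25277.

\bibitem{ALPG} A. Arsie, P. Lorenzoni, S. Perletti, K. van Gemst, \emph{Gibbons--Tsarev type systems and eventual identities}, arXiv:2605.13505.

\bibitem{CLR} G. Carlet, P. Lorenzoni, A. Raimondo, \emph{Reductions of the dispersionless 2D Toda hierarchy and their Hamiltonian structures}, arXiv:0910.1210.

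\bibitem{F} E. V. Ferapontov, \emph{Differential geometry of nonlocal Hamiltonian operators of hydrodynamic type}, Funct. Anal. Appl. 25 (1991), 195--204.

\bibitem{GLR} J. Gibbons, P. Lorenzoni, A. Raimondo, \emph{Hamiltonian structures of reductions of the Benney system}, Comm. Math. Phys. 287 (2009); arXiv:0802.1984.

\bibitem{GLR2} J. Gibbons, P. Lorenzoni, A. Raimondo, \emph{Purely nonlocal Hamiltonian formalism for systems of hydrodynamic type}, J. Geom. Phys. 60 (2010); arXiv:0812.3317.

\bibitem{GT} J. Gibbons, S. P. Tsarev, \emph{Reductions of the Benney equations}, Phys. Lett. A 211 (1996), 19--24.

\bibitem{H} C. Hertling, \emph{Frobenius Manifolds and Moduli Spaces for Singularities}, Cambridge University Press, 2002.

\bibitem{HM} C. Hertling, Yu. Manin, \emph{Weak Frobenius manifolds}, Int. Math. Res. Not. (1999), 277--286.

\bibitem{LPR} P. Lorenzoni, M. Pedroni, A. Raimondo, \emph{F-manifolds and integrable systems of hydrodynamic type}, Arch. Math. (Brno) 47 (2011), 163--180.

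\bibitem{LPG} P. Lorenzoni, S. Perletti, K. van Gemst, \emph{Hamiltonian formalism for non-diagonalisable systems of hydrodynamic type}, arXiv:2505.06220.

\bibitem{P} F. Pham, \emph{Singularit\'es des syst\`emes diff\'erentiels de Gauss--Manin}, Birkh\"auser, 1979.

\bibitem{SKK} M. Sato, T. Kawai, M. Kashiwara, \emph{Microfunctions and pseudo-differential equations}, Lecture Notes in Math. 287, Springer, 1973, 265--529.

\bibitem{S} P. Schapira, \emph{Microdifferential Systems in the Complex Domain}, Springer, 1985.

\bibitem{TT} K. Takasaki, T. Takebe, \emph{Integrable hierarchies and dispersionless limit}, Rev. Math. Phys. 7 (1995), 743--808.

\bibitem{T} S. P. Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR Izv. 37 (1991), 397--419.

\bibitem{Z} V. E. Zakharov, \emph{Description of the $n$-orthogonal curvilinear coordinate systems and Hamiltonian integrable systems of hydrodynamic type, I}, Duke Math. J. 94 (1998), 103--139.

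\end{thebibliography}

\end{document}
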